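# Time-Optimal Entanglement of an Ultracold Spin-1 Mixture with a Single Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a magnetic field alone can entangle two spin-1 condensates of $N$ atoms each, coupled by one resonant spin-exchange channel of fixed strength $\Gamma_1$. For every easy-plane anisotropy $|\Delta|<1$, we prove that the minimal time to prepare the maximally entangled state of this channel is $(1+o(1))t_N$, where $t_N=\ln N/(2|\Gamma_1|N)$. The fidelity can tend to one at this time, and no field gives a nonvanishing fidelity a fixed fraction earlier. The same constant holds for every state with a continuous amplitude distribution. For $0<|\Delta|<1$ the field also prepares the heteronuclear Greenberger-Horne-Zeilinger (GHZ) state, in an asymptotic minimal time between $2t_N$ and $[1+(1-\Delta^2)^{-1/2}]t_N$. For $\Delta=0$ and even $N$, the GHZ fidelity never exceeds $1/2$.

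## I. INTRODUCTION

Entangled states of many atoms are a resource for metrology and quantum information, provided they can be made before they decohere. Spin-exchange collisions in condensates create such states deterministically [2]. In a heteronuclear mixture, a magnetic field can select a single exchange channel [3].

Zhang, Yu, He and Wang [1] studied the ground states of the resulting four-mode model. They found a maximally entangled state at one value of the interaction ratio, and GHZ-like states on one side of it. They proposed an adiabatic field sweep, without estimating its duration or fidelity.

Up to local phases, their maximally entangled state is the singlet of two collective spins. Kitzinger *et al.* [4] and Kaubruegger *et al.* [5] approximate it by a quench lasting about $t_N$. The quench gives the wrong amplitude distribution, so its infidelity does not vanish (see Sec. III C). An adiabatic sweep is accurate, but is limited by a gap that does not grow with $N$ [5]. Other schemes need measurement and feedback [6,7].

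For GHZ states, Yin [8] gave a numerically tested protocol of duration $O(\ln^2N/N)$. Shou *et al.* [9] proved that fidelity $1-o(1)$ is attainable in time $O(\ln N/N)$. They solve the more general encoding task, but use programmable couplings between a control qubit and two registers, together with local fields.

In this paper the interactions are fixed and the only control is the Zeeman detuning. We show that the maximally entangled state can be reached with vanishing error in the same leading time as the quench, and that this time is optimal, including its constant. We also obtain the GHZ state, within a constant factor of the minimal time that tends to one as $\Delta\to0$. Neither result requires the target to be a ground state.

We borrow several ideas. Fast preparation along a separatrix is discussed in Ref. [10]. Ref. [9] uses continuum transport estimates and an approximate step function. Combining phase imprints with diffeomorphisms follows Beauchard and Pozzoli [11]. The main new step is Lemma 3, which imprints phases of size almost $N$ with vanishing error in negligible time. It combines Melnikov's integral, Stieltjes inversion and a Kolmogorov-type iteration [12].

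Section II gives the model and the theorems, and Sec. III proves them. Section IV estimates the parameters, and Sec. V concludes. Four lemmas are proved in the appendices.

## II. THE MODEL HAMILTONIAN

With the Zeeman detuning $\delta(t)$ included and $\hbar=1$, the effective Hamiltonian of Ref. [1] is

$$H=\Gamma_1(\hat A^\dagger\hat B+\hat B^\dagger\hat A)-(\Gamma_1+\Gamma_2)(\hat n_{-1}\hat n'_1+\hat n_0\hat n'_0)+\delta(t)\hat n_{-1},\tag{1}$$

where $\hat A=\hat a_0\hat b_0$ and $\hat B=\hat a_{-1}\hat b_1$. All atoms start in the Zeeman level $0$. The state then remains in the span of

$$|n\rangle=|n_{-1},n_0,n_0',n_1'\rangle=|n,N-n,N-n,n\rangle,\qquad 0\le n\le N,$$

and the initial state is $|0\rangle$. Up to a constant,

$$H=\Gamma_1\big[\hat J+\hat J^\dagger+2\Delta\,\hat n(N-\hat n)\big]+\delta(t)\hat n,\tag{2}$$

with $\hat J|n\rangle=J_n|n+1\rangle$, $J_n=(n+1)(N-n)$ and $\Delta=1+\Gamma_2/\Gamma_1$. Further density-density interactions only shift $\Delta$ and $\delta$.

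Put $M=N+1$ and $x_n=(n+\tfrac12)/M$. For a continuous function $g\not\equiv0$ on $[0,1]$, the normalized targets are

$$|\Phi_g\rangle\propto\sum_n g(x_n)|n\rangle,\qquad |G\rangle_{\rm cat}=\frac{|0\rangle+|N\rangle}{\sqrt2}.$$

The choice $g=1$ gives the state $|G\rangle_*$ of Ref. [1]. Its interspecies entropy $\ln(N+1)$ is the largest possible in the four-mode model.

Let $T_N(\Phi,F)$ be the infimum of the times at which some piecewise continuous $\delta(t)$ gives $|\langle\Phi|\Psi(t)\rangle|^2\ge F$. The size of $\delta$ is unrestricted. Write

$$t_N=\frac{\ln N}{2|\Gamma_1|N},\qquad \sigma=\sqrt{1-\Delta^2}.$$

**Theorem 1.** *Let $|\Delta|<1$ and $0<F<1$. For every $g$, and in particular for $|G\rangle_*$,*

$$T_N(\Phi_g,F)=(1+o(1))\,t_N.$$

**Theorem 2.** *Let $0<|\Delta|<1$ and $1/2<F<1$. Then*

$$(2-o(1))\,t_N\le T_N(G_{\rm cat},F)\le(1+1/\sigma+o(1))\,t_N.$$

*If $\Delta=0$ and $N$ is even, no field gives a GHZ fidelity above $1/2$ at any time.*

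Since $F$ is arbitrary, a diagonal argument gives fidelity $1-o(1)$ within the same asymptotic times. The lower bounds hold for all $\Delta$, even if $\Delta$ is varied in time.

## III. STATE PREPARATION

### A. Wave packets and basis

We take $\Gamma_1>0$, since complex conjugation covers the other sign. Use the time $s=2\Gamma_1Mt$ and the control $w=\delta/(2\Gamma_1M)$. A duration $s=\ln N$ corresponds to $t=(1+o(1))t_N$. Up to a global phase, Eq. (2) gives exactly

$$i\dot\Psi_n=\frac M2\sum_\pm x_\pm(1-x_\pm)\Psi_{n\pm1}+M\big[\Delta x_n(1-x_n)+wx_n\big]\Psi_n,\tag{3}$$

where $x_\pm=x_n\pm1/(2M)$. The classical energy is $E=x(1-x)(\cos\phi+\Delta)+wx$.

Set $u=\ln[x/(1-x)]$ and $m(u)=x(1-x)=1/[4\cosh^2(u/2)]$. Hamilton's equations become

$$\dot u=-\sin\phi,\qquad \dot\phi=-(1-2x)(\cos\phi+\Delta)-w.\tag{4}$$

For a profile $f\in C_c^\infty(\mathbb R)$, a real function $\varphi$ and a center $c$, define the packet

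$$|f,\varphi;c\rangle=\sum_n\frac{f(u_n-c)}{\sqrt{Mm(u_n)}}\,e^{iMS(x_n)}|n\rangle,\qquad \frac{dS}{dx}=\varphi(u-c),\tag{5}$$

where $u_n=u(x_n)$. It is defined up to a global phase, and we abbreviate $|f\rangle=|f,0;0\rangle$. If $\ln N-|c|\to\infty$, inner products of packets with equal $\varphi$ and $c$ converge, as Riemann sums, to those of their profiles.

We write $\Psi\to\Psi'$ if a control takes $\Psi$ to $\Psi'$ up to a phase and an error $o(1)$ in norm. By unitarity, the errors of successive steps add. Profiles and constants are fixed before $N\to\infty$.

We use three elementary operations.

* **Kicks.** A short strong pulse gives $e^{i\theta\hat n}$, which adds $\theta$ to $\phi$. At fixed $N$ its duration and error can be arbitrarily small, so we treat it as instantaneous.
* **Mirror symmetry.** The map $n\mapsto N-n$ sends $(u,\phi,w)$ to $(-u,-\phi,-w)$.
* **Time reversal.** Since $H$ is real and symmetric, $\Psi\to\Psi'$ implies $\overline{\Psi'}\to\overline\Psi$ under the reversed control. Conjugation sends $|f,\varphi;c\rangle$ to $|\bar f,-\varphi;c\rangle$.

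For an increasing diffeomorphism $\kappa$, define the unitary $U_\kappa$ by $(U_\kappa f)(\kappa(\xi))=f(\xi)/\sqrt{\kappa'(\xi)}$.

**Lemma 1 (propagation).** *Let $(u(\xi,s),\phi(\xi,s))$ solve Eq. (4) for $0\le s\le s_1=O(\ln N)$, starting from $(\xi+c,\varphi(\xi))$. Here $\xi$ ranges over a fixed interval containing $\operatorname{supp}f$ in its interior. Suppose that, for constants $C,\gamma>0$:*

* *$\partial_\xi u\ge1/C$;*
* *the first three $\xi$-derivatives of $u$ and $\phi$ are bounded by $C$;*
* *$|u|\le(1-\gamma)\ln N$.*

*Write the final values as $u=\kappa(\xi)+c_1$ and $\phi=\varphi_1(\kappa(\xi))$. Then $|f,\varphi;c\rangle\to|U_\kappa f,\varphi_1;c_1\rangle$.*

Define $\alpha\in(0,\pi)$ by $\cos\alpha=-\Delta$, so that $\sin\alpha=\sigma$. At $w=0$ the lines $\phi=\mp\alpha$ are invariant, with $\dot u=\pm\sigma$. A packet with constant $\varphi$ can therefore be translated rigidly at speed $\sigma$ in either direction.

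**Lemma 2 (departure from $|0\rangle$).** *Let $w$ be constant and $d=\Delta+w$.*

*(a) If $|d|>1$ and $s=O(\ln N)$ is a multiple of $2\pi/\sqrt{d^2-1}$, then $|0\rangle\to|0\rangle$ in time $s$.*

*(b) Let $d=-\cos\beta$ with $0<\beta<\pi$, and let $s\to\infty$ with $s\sin\beta\le\frac13\ln N$. For any profile $f$, the state at time $s$ is, up to a phase, within $\|f-f_\beta\|_2+o(1)$ of $|f,-\beta;s\sin\beta-\ln M\rangle$, where*

$$f_\beta(\xi)=\sqrt{2\operatorname{Re}\zeta}\;e^{\xi/2}\exp(-\zeta e^\xi),\qquad \zeta=1-e^{-2i\beta}.$$

### B. Control of the phase and the profile

Put $\ell=(\ln N)^{3/4}$. Then $\ell=o(\ln N)$ and $e^{O(\ell)}=N^{o(1)}$, while $e^{-c\ell^2}$ is smaller than every power of $1/N$ for any $c>0$. Let $R(a,b)$ be the rectangle $|\operatorname{Re}\xi|\le a$, $|\operatorname{Im}\xi|\le b$.

Call a sequence of functions $p=p_N$ *small* if, for some constants $k,\theta,\gamma>0$ and all large $N$, it is analytic on $R(k\ell,\pi+\theta)$, real on the real axis, and bounded on that rectangle by $N^{-\gamma}$. The corresponding phase $MS$ in Eq. (5) can still be as large as $N^{1-\gamma-o(1)}$.

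**Lemma 3 (phase removal).** *If $p$ is small, then $|f,p;-\ell\rangle\to|f,0;-\ell\rangle$ in time $O(\ell)$, and conversely.*

The mechanism is as follows. When the packet crosses $u=0$, the field changes its phase gradient by a convolution with $m$, which can be inverted explicitly. The remaining error is quadratic, so a fixed number of crossings reduces it below $1/N$.

**Lemma 4 (motion near an end).** *Fix $0<\eta<1/10$, let $\Lambda=\eta\ln N+O(1)$, and fix $\varphi_0$ with $S_0=\sin\frac12(\alpha-\varphi_0)\ne0$. There is $\epsilon_0>0$, depending only on $\alpha$ and $\varphi_0$, with the following property.*

*Let $q$ be analytic on $R(\ell/2,6)$, real on the real axis, and bounded by $\epsilon_0$. Evolution with $w=0$ for the time $s_1=(\Lambda-\ell-2\ln|S_0/\sigma|)/\sigma$ gives*

$$|f,\varphi_0+q;-\Lambda\rangle\to|U_\kappa f,-\alpha+p;-\ell\rangle,\qquad \kappa(\xi)=\xi+2\ln\frac{\sin\frac12(\alpha-\varphi_0-q(\xi))}{S_0}.$$

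*Here $p$ is analytic on $R(\ell/3,4)$, real on the real axis, and bounded by $N^{-\eta/2}$.*

This $p$ is small. Lemma 3 and a translation therefore give

$$|f,\varphi_0+q;-\Lambda\rangle\to|U_\kappa f\rangle\quad\text{in time }\Lambda/\sigma+O(\ell).\tag{6}$$

**Proposition 5 (reshaping).** *Let $f,h$ be profiles of unit norm and let $\epsilon>0$. For all large $N$, a control of duration at most $\epsilon\ln N$ takes $|f\rangle$ to within $\epsilon$ of $|h\rangle$, up to a phase.*

*Proof.* Call $h$ *accessible* from $f$ if the statement holds for every $\epsilon$. Accessibility is transitive and is preserved under $L^2$ limits of $h$.

*(i) Phases.* For a real polynomial $\vartheta$,

$$|e^{i\vartheta}f,0;-\ell\rangle=|f,p;-\ell\rangle,\qquad p(\xi)=\frac{\vartheta'(\xi)}{Mm(\xi-\ell)}.$$

This $p$ is small, so $e^{i\vartheta}f$ is accessible by Lemma 3. Polynomials approximate any measurable phase in measure on $\operatorname{supp}f$.

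*(ii) Diffeomorphisms.* Let $X$ be a real trigonometric polynomial of any period. For sufficiently small $\mu$, apply Eq. (6) with $\varphi_0=\alpha-\pi/2$ and $q=\pm\mu X$. The two maps are

$$\kappa_\pm(\xi)=\xi+\ln[1\mp\sin(\mu X(\xi))].$$

For any profile $f_0$, time reversal of the lower sign gives

$$|U_{\kappa_-}f_0\rangle\to|f_0,-\varphi_0+\mu X;-\Lambda\rangle.$$

A kick by $2\varphi_0$, followed by Eq. (6) with the upper sign, gives $|U_{\kappa_+}f_0\rangle$. The total time is $(2\eta/\sigma+o(1))\ln N$.

Neither $\kappa_\pm$ nor the allowed range of $\mu$ depends on $\eta$. Since $\eta$ is arbitrary, $U_{\kappa_+\circ\kappa_-^{-1}}f$ is accessible.

Now $\kappa_+\circ\kappa_-^{-1}=\mathrm{id}-2\mu X+O(\mu^2)$ in $C^1$. Its $j$-fold composition with $\mu=1/(2j)$ converges in $C^1$ to the time-one flow of $-X$, so this flow gives an accessible profile.

A smooth compactly supported vector field agrees on any given bounded interval with a periodic one, which is a $C^2$ limit of trigonometric polynomials. Its flow therefore also gives an accessible profile. Taking products extends this to time-dependent fields.

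*(iii) Densities.* We use Moser's argument [13]. Let $\rho$ be a normalized Gaussian, and for $0<\nu<1$ put

$$\rho_t=(1-\nu)\big[(1-t)|f|^2+t|h|^2\big]+\nu\rho .$$

The field $X_t=\rho_t^{-1}\int_{-\infty}^\xi(\rho_0-\rho_1)$ is smooth and compactly supported, and it satisfies $\partial_t\rho_t+\partial_\xi(\rho_tX_t)=0$. Its time-one flow $\kappa$ obeys $U_\kappa\sqrt{\rho_0}=\sqrt{\rho_1}$.

Hence $|U_\kappa f|$ is within $2\sqrt{2\nu}$ of $|h|$ in $L^2$. Correct the phase by (i), and let $\nu\to0$. ∎

### C. The maximally entangled state

We prove the upper bound of Theorem 1. Fix a unit profile $f$ close to $f_{\pi/2}$, and set $w=-\Delta$. By Lemma 2(b), at $s=\frac14\ln N$ the state is close to $|f,-\pi/2;c_0\rangle$, where $c_0=\frac14\ln N-\ln M$.

For this field $E=x(1-x)\cos\phi-\Delta x^2$. It has the invariant zero-energy curve

$$\phi=-\pi/2+\arcsin(\Delta e^u),\qquad \dot u=\sqrt{1-\Delta^2e^{2u}}.\tag{7}$$

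Placing the packet on this curve changes its phase by $O(Me^{2c_0})=O(N^{-1/2})$, which is negligible.

Follow the curve until the total time is $\ln M-\Lambda$. The motion is a translation at unit speed, up to $O(e^{-2\Lambda})$ in $u$ and its $\xi$-derivatives. Lemma 1 gives

$$|f,-\pi/2+q;-\Lambda\rangle,\qquad q(\xi)=\arcsin(\Delta e^{\xi-\Lambda}).$$

Since $q\to0$ uniformly on $R(\ell/2,6)$, Eq. (6) turns this state into $|f\rangle$. The total time is $[1+\eta(1/\sigma-1)+o(1)]\ln N$, with $\eta$ arbitrarily small.

Together with Proposition 5, this proves the following statement.

**(P)** *For every unit profile $h$ and every $\epsilon>0$, the state $|0\rangle$ can be taken to within $\epsilon$ of $|h\rangle$ in time $(1+\epsilon)\ln N$, for all large $N$.*

Finally, choose $h$ close in $L^2$ to $g(x(u))\sqrt{m(u)}/\|g\|_{L^2[0,1]}$. By Riemann sums, $|h\rangle$ is then as close to $|\Phi_g\rangle$ as desired. ∎

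For comparison, the quench of Refs. [4,5] is the case $\Delta=w=0$. On its first passage it only translates $f_{\pi/2}$. This function is not a translate of $\sqrt m$, so its fidelity with $|G\rangle_*$ stays bounded away from one, even after a kick.

### D. The GHZ state

Let $0<|\Delta|<1$. We take the GHZ state to a single packet, and then reverse time. An initial kick lets us start from $(|0\rangle+e^{i\vartheta}|N\rangle)/\sqrt2$, with $\vartheta$ chosen below. We follow the two branches separately.

**Step 1: delay one branch.** Set $w=\operatorname{sgn}\Delta$. The branch $|0\rangle$ has $|d|=1+|\Delta|>1$. By mirror symmetry, the branch $|N\rangle$ has $d=\Delta-w=-\cos\beta$, with $|d|=1-|\Delta|<1$. This is where $\Delta\neq0$ is needed.

Evolve for a multiple $s_0$ of the period in Lemma 2(a), chosen so that $s_0\sin\beta=2\Lambda$ with $\Lambda=\eta\ln N+O(1)$. The first branch returns to $|0\rangle$. The second becomes a packet with $\phi=\beta$, center $\ln M-2\Lambda$, and a profile as close as desired to $f_\beta(-\xi)$.

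**Step 2: bring the branches together.** Kick the second branch to $\phi=\alpha$, which does not affect $|0\rangle$. Then set $w=0$. By Lemmas 2(b) and 1, the first branch moves up the line $\phi=-\alpha$ while the second moves down the line $\phi=\alpha$.

After a time $(\ln M-\Lambda-D)/\sigma$, with $D$ constant, their centers are $-\Lambda\mp D$. Up to an arbitrarily small error, the branches are now

$$|f_1,-\alpha;-\Lambda\rangle\quad\text{and}\quad|f_2,\alpha;-\Lambda\rangle,$$

with fixed unit profiles $f_1,f_2$. Choose $D$ so that $f_1$ is supported in $\xi\le-L$ and $f_2$ in $\xi\ge L$, where $L^2=200/\eta$.

**Step 3: align the branches.** Kick by $\alpha-\pi$. The two phases become $-\pi$ and $2\alpha-\pi$, and both give $S_0=\cos(\alpha/2)$ in Lemma 4. The same evolution, with $q=0$, therefore produces

$$|f_j,-\alpha+p_j;-\ell\rangle,\qquad j=1,2.$$

**Step 4: remove both phases at once.** Define

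$$p=(1-\chi)p_1+\chi p_2,\qquad \chi(\xi)=\sqrt{K/\pi}\int_{-\infty}^\xi e^{-Ky^2}dy,\qquad K=\frac{\eta\ln N}{100}.$$

For $|\operatorname{Im}\xi|\le4$ and large $N$,

$$|\chi|\le1+4\sqrt{K/\pi}\,e^{16K}\le N^{\eta/5},$$

so $p$ is small. For real $|\xi|\ge L$, $\chi$ differs from the unit step by at most $e^{-KL^2}=N^{-2}$. We may thus replace each $p_j$ by $p$, at the cost of an error $o(1)$ and a constant phase on each branch.

The controls in Steps 1–3 do not depend on $\vartheta$, so we choose $\vartheta$ to cancel the relative phase. The state is then $|f,-\alpha+p;-\ell\rangle$ with $f=(f_1+f_2)/\sqrt2$. Lemma 3 and a translation take it to $|f\rangle$.

The four steps last $(1/\sigma+2\eta/\sin\beta+o(1))\ln N$. Their time reverse takes $|\bar f\rangle$ arbitrarily close to $|G\rangle_{\rm cat}$. Prepare $|\bar f\rangle$ by (P). Since $\eta$ and $\epsilon$ are arbitrary, this proves the upper bound of Theorem 2. ∎

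### E. Lower bounds

We use an exponential weight of Combes-Thomas type [14]. Define

$$\varrho_k=\sum_{n<k}\frac M{J_n}=\sum_{n<k}\Big(\frac1{n+1}+\frac1{N-n}\Big),\qquad V=\sum_ne^{\mu\varrho_n}|n\rangle\langle n|,$$

with $\mu>0$. Let $\mathsf H=H/(2\Gamma_1M)$. The anti-Hermitian part of $V\mathsf HV^{-1}$ is tridiagonal with zero diagonal. Since $M/J_n\le2$, its entries have modulus

$$\frac{J_n}{2M}\sinh\frac{\mu M}{J_n}\le\frac14\sinh2\mu .$$

Hence $\|V\Psi(s)\|\le\exp(\frac s2\sinh2\mu)$, whatever the diagonal terms of $H$. It follows that

$$\Big(\sum_{n\ge k}|\Psi_n(s)|^2\Big)^{1/2}\le\exp\Big(\frac s2\sinh2\mu-\mu\varrho_k\Big).\tag{8}$$

If $s\le(1-\epsilon)\varrho_k$, a small fixed $\mu$ makes the right side at most $e^{-c\varrho_k}$, with $c=c(\epsilon)>0$.

For Theorem 1 take $k=\lceil N/\ln N\rceil$, so that $\varrho_k\ge(1-o(1))\ln N$. The weight of $\Phi_g$ on $n<k$ tends to zero. Its fidelity therefore tends to zero for $s\le(1-2\epsilon)\ln N$.

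For Theorem 2 take $k=N$, so that $\varrho_N\ge2\ln N$. A GHZ fidelity $F>1/2$ requires $|\Psi_N|\ge\sqrt{2F}-1>0$. This is impossible for $s\le2(1-\epsilon)\ln N$ and large $N$.

It remains to treat $\Delta=0$. Shift $H$ by a scalar so that the field term is $\delta(\hat n-N/2)$. Since $J_n=J_{N-1-n}$, the real symmetric matrix $H$ anticommutes with $C|n\rangle=(-1)^n|N-n\rangle$. Thus

$$\Psi^TC\Psi=\sum_n(-1)^n\Psi_n\Psi_{N-n}$$

is conserved, and it is initially zero. For even $N$ the two end terms add, so Cauchy-Schwarz gives

$$2|\Psi_0\Psi_N|\le1-|\Psi_0|^2-|\Psi_N|^2.$$

The GHZ fidelity is then at most $(|\Psi_0|+|\Psi_N|)^2/2\le1/2$. This completes the proofs of both theorems. ∎

## IV. PARAMETER ESTIMATION AND EXPERIMENTAL REALIZATION

In the $^{23}$Na-$^{87}$Rb mixture the channel is resonant near $0.97$ G [1], and $\delta$ is set by the offset from this field.

To estimate $\Delta$, project the interspecies interaction $\sum_Fa_FP_F$ onto the four modes. Here $a_F$ is the scattering length and $P_F$ the projector for total spin $F$. Up to a common factor, the exchange element is $(a_2-a_0)/3$. The diagonal elements are

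$$V_{0,0}=\frac{a_0+2a_2}3,\qquad V_{-1,1}=\frac{2a_0+3a_1+a_2}6,\qquad V_{-1,0}=V_{0,1}=\frac{a_1+a_2}2.$$

Comparing the coefficient of $\hat n^2$ with Eq. (2) gives

$$\Delta=\frac{4a_0-3a_1-a_2}{4(a_0-a_2)}\approx0.51$$

for the values $(a_0,a_1,a_2)=(82.71,81.4,78.9)a_B$ quoted in Ref. [1].

This projection differs from the estimate $\Gamma_2/\Gamma_1\approx1.9$ given there, which would lie outside our range. Intraspecies interactions shift $\Delta$ by a density-dependent amount, so $|\Delta|<1$ must be checked for a given trap. At $\Delta=1/2$, Theorem 2 places the GHZ time between $2t_N$ and $2.16\,t_N$.

The theorems concern the lossless four-mode model with known, equal atom numbers. They are asymptotic, and we give no useful estimate of the $N$ needed for a given fidelity. The kicks must be fast, yet weak enough to leave the other exchange channels off resonance. A finite experiment would therefore need its own pulse design.

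## V. CONCLUSION

In the easy-plane four-mode model, one magnetic field prepares the maximally entangled state with vanishing error in the minimal time $(1+o(1))\ln N/(2|\Gamma_1|N)$. Tuning the anisotropy cannot improve this constant. The same field prepares the GHZ state in optimal order of time whenever $0<|\Delta|<1$. The exact GHZ constant, the range $|\Delta|\ge1$, and fields of bounded strength remain open.

## APPENDIX A: SEMICLASSICAL PROPAGATION

We prove Lemma 1. The trajectories define a function $S(x,s)$ with $S_x=\phi$ and $S_s=-E(x,S_x)$. The amplitude $A=f(\xi)(\partial_\xi x)^{-1/2}$ satisfies

$$A_s+vA_x+\tfrac12v_xA=0,\qquad v=-m\sin\phi.$$

Insert $\Psi_n=M^{-1/2}A(x_n,s)e^{iMS(x_n,s)}$ into Eq. (3). Since $\partial_x=m^{-1}\partial_u$, the hypotheses give $\partial_x^kA=O(m^{-k-1/2})$ for $k\le2$, and $\partial_x^k\phi=O(m^{-k})$ for $k=1,2$.

With $\nu=Mm$, Taylor expansion gives

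$$\begin{aligned}&x_\pm(1-x_\pm)\,A(x\pm\tfrac1M)\,e^{iM[S(x\pm1/M)-S(x)]}\\&\qquad=e^{\pm i\phi}\Big[mA+\frac1M\Big(\pm\frac{m_xA}2\pm mA_x+\frac i2mA\phi_x\Big)\Big]+O(m^{1/2}\nu^{-2}).\end{aligned}$$

In Eq. (3), the leading terms cancel by the equation for $S$, and the next terms cancel by the equation for $A$. The residual is $O(\nu^{-3/2})$ on $O(\nu)$ sites, so its norm is $O(1/\nu)=O(N^{-\gamma})$.

Duhamel's formula bounds the total error by $O(N^{-\gamma}\ln N)$. At the initial and final times, the ansatz equals the stated packets. ∎

## APPENDIX B: THE SQUEEZED STATE

We prove Lemma 2. Extend $\mathsf H$ by zero to $n>N$, and compare it with

$$\mathsf H_\infty=\frac12\sum_{n\ge0}(n+1)\big(|n+1\rangle\langle n|+\mathrm{h.c.}\big)+d\,\hat n.$$

The entries of their difference are $O((n+1)^2/M)$.

Under $\mathsf H_\infty$, the state $|0\rangle$ becomes the two-mode squeezed state $\sqrt{1-|r|^2}\sum_nr^n|n\rangle$, up to a phase. Substitution gives

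$$i\dot r=\tfrac12(r^2+2dr+1),\qquad r(0)=0.$$

By Duhamel's formula, the error of this approximation is $O\big(M^{-1}\int(1-|r|)^{-2}ds\big)$.

For $|d|>1$, the roots $r_{1,2}$ of the quadratic are real, and $(r-r_1)/(r-r_2)$ rotates with frequency $\sqrt{d^2-1}$. Thus $r$ runs periodically around a circle inside the unit disc. The error is $O(\ln N/N)$, which proves (a).

For $d=-\cos\beta$, put $\varepsilon=e^{-s\sin\beta}$. Then

$$\frac{r-e^{-i\beta}}{r-e^{i\beta}}=e^{-2i\beta}\varepsilon,\qquad\text{so}\qquad r=e^{-i\beta}\big[1-\zeta\varepsilon+O(\varepsilon^2)\big].$$

Since $\operatorname{Re}\zeta>0$ and $\varepsilon\ge N^{-1/3}$, the error is $O(N^{-1/3}\ln N)$.

On compact sets of $\xi=u_n-(s\sin\beta-\ln M)$, we have $n\varepsilon=e^\xi(1+o(1))$ and $Mm(u_n)=n(1+o(1))$. The profile of the squeezed state therefore converges locally uniformly to $f_\beta$. Both have unit norm, which proves (b). ∎

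## APPENDIX C: REMOVAL OF A PHASE

We prove Lemma 3. We may assume $k\le1/2$ and $\theta\le1$. Put $\lambda=k\ell$. "Negligible" means smaller than every power of $1/N$.

**Equations of motion.** Kick the packet so that $\phi=-\alpha+p$. Use the time $\tau=\sigma s-\ell$, the control $v=w/\sigma$, and the momentum $P=m(u)(\phi+\alpha)$ conjugate to $u$. The energy $E/\sigma$ becomes $P+Q(u,P)+vx$, where

$$Q=m\Big[\sin\frac Pm-\frac Pm+\cot\alpha\Big(\cos\frac Pm-1\Big)\Big].$$

The bracket vanishes to second order at $P/m=0$, and $1/m=2+2\cosh u$. So $Q$ is entire in $(u,P)$. For $|\operatorname{Re}u|\le2\ell$ and $|P|\le N^{-\gamma/2}$,

$$|Q_P|\le N^{o(1)}|P|,\qquad|Q_u|\le N^{o(1)}|P|^2.\tag{C1}$$

For $-\ell\le\tau\le\ell$ we solve

$$\frac{du}{d\tau}=1+Q_P,\qquad\frac{dP}{d\tau}=-Q_u-v(\tau)m(u),\tag{C2}$$

starting from $u=\xi-\ell$ and $P=P_0(\xi):=m(\xi-\ell)p(\xi)$.

**The field.** On $R(\lambda,\pi+\theta)$ define

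$$W(\xi)=\chi_\lambda(\xi)\int_0^\xi P_0,\qquad\chi_\lambda(\xi)=\frac1{\sqrt\pi}\int_{-\lambda/2}^{\lambda/2}e^{-(\xi-y)^2}dy.$$

Gaussian tail bounds give three facts:

* $|W|\le N^{-\gamma+o(1)}$;
* $W$ is negligible on $|\operatorname{Re}\xi|=\lambda$;
* $W'-P_0$ is negligible for $|\operatorname{Re}\xi|\le\lambda/4$.

For $|\tau|\le\lambda$ apply the field

$$v(\tau)=\frac{W(-\tau+i\pi)-W(-\tau-i\pi)}{2\pi i},\tag{C3}$$

and set $v=0$ at other times. Formula (C3) is real for real $\tau$. It is analytic on $R(\lambda,\theta)$ and bounded there by $N^{-\gamma+o(1)}$.

**Complex paths.** To iterate, we need the outcome for complex $\xi\in R(\lambda/4,\pi+\theta/2)$. Put

$$y_0=\frac{3\theta}{4\pi+2\theta}\operatorname{Im}\xi .$$

Replace the time segment $[-\lambda,\lambda]$ by the polygon

$$-\lambda\;\to\;-\lambda-iy_0\;\to\;\lambda-iy_0\;\to\;\lambda .$$

On its long side $|\operatorname{Im}(\xi+\tau)|\le\pi-\theta/4$, and on its short sides $|\operatorname{Re}(\xi+\tau)|\ge3\lambda/4$. Thus $\xi+\tau$ stays a fixed distance from the poles of $m$, and $m$ and $m'$ are bounded near the path.

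We claim that, along this polygon,

$$\int v(\tau)m(\xi+\tau)\,d\tau=P_0(\xi)+\text{negligible}.\tag{C4}$$

The short sides contribute negligibly. On the long side, substitute $z=-\tau\pm i\pi$ in the two terms of Eq. (C3), and use $m(y\pm i\pi)=-1/[4\sinh^2(y/2)]$. The two terms become the horizontal sides of the counterclockwise integral

$$\frac1{2\pi i}\oint\frac{W(z)\,dz}{4\sinh^2[(z-\xi)/2]}$$

around the rectangle $|\operatorname{Re}z|\le\lambda$, $|\operatorname{Im}z-y_0|\le\pi$. Its vertical sides contribute negligibly. The only enclosed pole is $z=\xi$, with residue $W'(\xi)$. This proves Eq. (C4).

**The nonlinear error.** Suppose that $|P|$ and $|u-\xi-\tau|$ are at most $N^{-3\gamma/4}$ up to some point of the path. The path has length $O(\ell)$, so Eqs. (C1) and (C2) improve these bounds to

$$|P|+|u-\xi-\tau|\le N^{-\gamma+o(1)}.\tag{C5}$$

By continuity, Eq. (C5) holds along the whole path. Integrating Eq. (C2) once more and using Eq. (C4),

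$$P(\ell)=P_0(\xi)-\int v(\tau)m(\xi+\tau)\,d\tau+O(N^{-2\gamma+o(1)})=O(N^{-2\gamma+o(1)}).$$

The end values are analytic in $\xi$. Indeed, for nearby $\xi$ one may use a common path, because the solution of an analytic differential equation is unchanged by small deformations of the path. For real $\xi$, the path is the physical one.

By Eq. (C5) and Cauchy's estimates, the map $\xi\mapsto u(\ell)-\ell$ has an analytic inverse on $R(\lambda/5,\pi+\theta/4)$. On this rectangle the new function $p_1=P(\ell)/m(u(\ell))$ is analytic and bounded by $N^{-3\gamma/2}$.

The proof of Eq. (C5) also applies along real times when $|\operatorname{Im}\xi|\le1$. Cauchy's estimates then give the hypotheses of Lemma 1, with $\kappa\to\mathrm{id}$ in $C^1$. After a kick,

$$|f,p;-\ell\rangle\to|f,p_1;\ell\rangle\quad\text{in time }2\ell/\sigma.$$

**Iteration.** The function $p_1$ is small with exponent $3\gamma/2$. By mirror symmetry the same construction returns the packet to $-\ell$, and improves the exponent again.

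Take a fixed even number $j$ of crossings with $(3/2)^j\gamma>1$. The constants $k/5^j$ and $\theta/4^j$ remain positive. The final phase $MS$ varies by $o(1)$ across the packet, so the state is $|f,0;-\ell\rangle$ up to a phase and an error $o(1)$. The total time is $2j\ell/\sigma$.

The converse follows by time reversal, applied to $\bar f$ and $-p$. ∎

## APPENDIX D: MOTION NEAR AN END

We prove Lemma 4. Introduce

$$a=\frac{e^{u/2}}\sigma\sin\frac{\alpha+\phi}2,\qquad b=\frac{e^{u/2}}\sigma\sin\frac{\alpha-\phi}2,$$

so that

$$z_\pm:=e^{(u\pm i\phi)/2}=ae^{\pm i\alpha/2}+be^{\mp i\alpha/2}.$$

At $w=0$, Eq. (4) becomes

$$\dot a=a\Big[-\frac\sigma2+x(\sigma-\sin\phi)\Big],\qquad \dot b=b\Big[\frac\sigma2-x(\sigma+\sin\phi)\Big].$$

The quantities

$$x=\frac{z_+z_-}{1+z_+z_-},\qquad x\sin\phi=\frac{z_+^2-z_-^2}{2i(1+z_+z_-)}$$

are analytic in $(a,b)$ near zero, and both are $O(|a|^2+|b|^2)$.

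Start from $u=\xi-\Lambda$ and $\phi=\varphi_0+q(\xi)$, with $\xi\in R(\ell/2,6)$. A continuity argument gives $|a|^2+|b|^2=O(e^{-\ell/2})$ up to time $s_1$, since the nonlinear terms then integrate to $O(e^{-\ell/2}\ln N)=o(1)$. Uniformly on the rectangle,

$$a(s)=a(0)e^{-\sigma s/2}(1+o(1)),\qquad b(s)=b(0)e^{\sigma s/2}(1+o(1)).\tag{D1}$$

For $q=0$, with the $o(1)$ terms dropped, these formulas give $z_\pm=e^{(\xi-\Lambda)/2}Z_\pm(s)$. The functions $Z_\pm$ do not depend on $\xi$, and

$$|Z_\pm|\ge|\operatorname{Im}(Z_+e^{-i\alpha/2})|=|S_0|e^{\sigma s/2}.$$

For the actual solution it follows that

$$z_\pm=e^{(\xi-\Lambda)/2}Z_\pm(s)\,[1+O(\epsilon_0)+o(1)].$$

Thus $u-\xi$ and $\phi$ differ from functions of $s$ alone by $O(\epsilon_0)+o(1)$ on the whole rectangle. For small $\epsilon_0$, Cauchy's estimates give the hypotheses of Lemma 1.

At time $s_1$, Eq. (D1) gives $a/b=O(N^{-\eta+o(1)})$. Hence

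$$u=\ln b^2+O(a/b)=\kappa(\xi)-\ell+o(1),\qquad\phi=-\alpha+O(a/b)\pmod{2\pi}.$$

The map $\xi\mapsto u+\ell$ is within $O(\epsilon_0)+o(1)$ of the identity, so it has an analytic inverse on $R(\ell/3,4)$. Expressing $\phi+\alpha$ in the new variable gives the required $p$.

By Cauchy's estimates, this map differs from $\kappa$ by $o(1)$ in $C^1$ on the support of $f$. Lemma 1 completes the proof. ∎
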